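\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\schur}[1]{[\![#1]\!]}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sharp tunneling exponents on the Arnold web: eigenstate tails and energy flow near resonance junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies indicate that vibrational eigenstates near the junctions of the Arnold web spread mainly by dynamical tunneling. We determine the size of this effect for effective Hamiltonians with definite anharmonicity, any number of modes, and coupling $\epsilon\sim\hbar^\gamma$ with any $\gamma>0$. Outside a small set of parameters, the probability that a zeroth-order state moves a distance $\rho\gg\max(\sqrt\epsilon,\hbar)$ in action space is $\exp[-2\rho S(1+o(1))/\hbar]$, both for its long time average and for its supremum over all times. The rate $S$ is explicit and depends only on the lengths of the primary resonance vectors and on the distances to their resonance planes. The same rate bounds the tail of every bound eigenstate. At any fixed distance this bound is attained by every interior eigenstate, including those at a junction. A junction has the same exponent as the most efficient of its resonances, so neither its chaos nor its induced resonances enhance tunneling out of it at leading exponential order. All bounds are proved.
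\end{abstract}
\maketitle

\section{Introduction}

Whether an excited molecule reacts statistically depends on how far intramolecular vibrational energy redistribution (IVR) can carry an initial state through the quantum number space. With three or more degrees of freedom the classical flow is organized by the Arnold web of nonlinear resonances. The quantum system can also use dynamical tunneling~\cite{DH}, which may be enhanced by resonances~\cite{BSU} and by chaos~\cite{TU}. Both enhancements are available at a junction, where independent resonances cross.

Karmakar and Keshavamurthy~\cite{KK} studied this situation numerically, at $\hbar=1$, in a three-mode model of Martens~\cite{Martens}. They concluded that eigenstates near the junctions are delocalized chiefly by tunneling. They left open how large this delocalization is, how it depends on $\hbar$, and whether chaos-assisted tunneling must be included.

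Later computations extended the picture to other states and to Bose-Hubbard systems~\cite{KK2,KK3}. The closest quantitative theory is that of Firmbach \emph{et al.}~\cite{FFKB}. They describe tunneling in the normal form of a double resonance by perturbative sums over paths on the action grid, and test the sums against diagonalization. Localization along a resonance channel has been studied with models and simulations~\cite{LW,DIM,SBK}, and the origin of enhanced tunneling tails is still debated~\cite{Shudo}.

On the rigorous side, Agmon-type estimates~\cite{Nakamura} control regions forbidden by energy conservation. Wang~\cite{Wang} proved exponential localization in Fourier space for generic trigonometric potentials on the square two-torus. Gomes~\cite{Gomes} showed that generic families of KAM Hamiltonians are not quantum ergodic, and Bambusi and Langella~\cite{BL} used Nekhoroshev's geometry to bound the growth of Sobolev norms. We know of no earlier result that identifies the tunneling rate on the web, with matching upper and lower bounds. The obstacle is visible in the path sums. A path that follows the energy shell has denominators of order $\hbar$, so for couplings $\epsilon\gtrsim\hbar$ its contribution does not decay at all.

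In this work we show that the rate for tunneling a distance $\rho$ from the action $J$ is
\begin{equation}\label{S}
S(J,\rho)=\min_r\frac1{\kappa_r}\ln\frac{\rho\,[\rho+D_r(J)]}{\epsilon}.
\end{equation}
Here $r$ labels the resonances that appear in the Hamiltonian, $\kappa_r$ is the length of the resonance vector, and $D_r$ is the distance to the resonance plane. Lengths are measured with the anharmonicity matrix. The result covers infinite times and makes no assumption about the dynamics inside the junctions.

The proof draws on Lie series and resonant blocks from Nekhoroshev theory~\cite{Poschel}, spectral filters as in quasi-adiabatic continuation~\cite{HW}, Combes-Thomas weights~\cite{CT}, and a Wegner-type parameter exclusion~\cite{Wegner}. Two ingredients give the exact constant. One is an averaging scheme that retains the full exponential weight. The other is a map that collapses all low order resonance zones without stretching any distance.

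We first describe the model and these two tools. We then state the results and prove them, for the Green function, the eigenstates and the IVR dynamics in turn. Finally we evaluate the rates at the junctions of the Martens model.

\section{Model system and theoretical preliminaries}

Consider $d$ modes with actions $\hat J_i=\hbar(\hat a_i^\dagger\hat a_i+\frac12)$. The zeroth-order state (ZOS) $|n\rangle$, $n\in\mathbb N_0^d$, is a site with action $J_n$. The Hamiltonian is
\begin{equation}\label{H}
H=H_0(\hat J)+\epsilon V,\qquad H_0(J)=\omega\cdot J-\tfrac12J\cdot\mathsf AJ,\qquad V=\sum_{r=1}^M\beta_r(B_r+B_r^\dagger),
\end{equation}
where $\mathsf A$ is positive definite and the $\beta_r\ne0$ are fixed and real. The operator
\[
B_r=\prod_i(\sqrt\hbar\,\hat a_i^\dagger)^{\max(k_{ri},0)}(\sqrt\hbar\,\hat a_i)^{\max(-k_{ri},0)}
\]
shifts $n$ by the primary resonance vector $k_r\in\mathbb Z^d$. The $2M$ vectors $\pm k_r$ are distinct. The Martens model has $\mathsf A=\operatorname{diag}(|\alpha_i|)$, with $\alpha_i$ the anharmonicities, and $k_1=(2,-1,0)$, $k_2=(3,-2,0)$, $k_3=(0,1,-2)$.

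An effective Hamiltonian is meaningful only below dissociation. We therefore restrict $H$ to the set $\Lambda$ of sites with $J_n\in Q=\prod_i[0,q_i]$, and write $N=|\Lambda|=O(\hbar^{-d})$. The outer faces $\partial_+Q$ are those on which some $J_i=q_i$. The frequencies $\omega$ range over a fixed box $O$, and we fix an energy $E_*$ and a margin $e_0>0$ such that
\begin{equation}\label{faces}
H_0\ge E_*+4e_0\quad\text{on }\partial_+Q,\qquad\omega\in O.
\end{equation}
For Morse oscillators one can put $q_i$ at the top of the $i$th parabola, take $O$ small, and take any $E_*$ below the lowest dissociation energy. Finally, $\mathcal D$ is a fixed compact subset of the interior of $Q$ on which $H_0\le E_*$ for all $\omega\in O$.

Throughout, $c$ and $C$ are positive constants that may depend on fixed exponents. They do not depend on $\hbar$, $\omega$, $\epsilon$, the sites or the radii.

\subsection{Distances on the Arnold web}

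All lengths and balls refer to the inner product $\langle x,y\rangle=x\cdot\mathsf Ay$, with norm $|x|$. With $J^c=\mathsf A^{-1}\omega$, the frequency vector is $\mathsf A(J^c-J)$. The quantities in Eq.~\eqref{S} are
\[
\kappa_r=|k_r|,\qquad D_r(J)=|\langle k_r,J^c-J\rangle|/\kappa_r,
\]
and we put $\kappa=\max_r\kappa_r$. For any integer vector $k\ne0$,
\begin{equation}\label{detune}
H_0(J+\hbar k)-H_0(J)=\hbar|k|\Delta_k(J),\qquad\Delta_k(J)=\langle k,J^c-J-\tfrac12\hbar k\rangle/|k|.
\end{equation}
Thus $\Delta_k$ is the signed distance from the midpoint of the step to its resonance plane. It changes sign when the step is reversed.

\subsection{Averaging with exponential weights}

In this subsection operators act on the full Fock space. To avoid square roots of the actions we use the basis $e_n=\prod_i(\sqrt\hbar\,\hat a_i^\dagger)^{n_i}|0\rangle$. A family of functions $f_k$, $k\in\mathbb Z^d$, is a \emph{symbol} of $F$ if
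\[
Fe_n=\sum_kf_k(J_n)\,e_{n+k},
\]
with $f_k(J_n)=0$ whenever $n+k\notin\mathbb N_0^d$. The symbols of $B_r$ and $B_r^\dagger$ are polynomials with coefficients bounded uniformly in $\hbar\le1$. A product $FY$ has the symbol $\sum_{k+l=j}f_k(J+\hbar l)y_l(J)$.

For symbols analytic in the strip $|\operatorname{Im}J|<\sigma$, and for matrices $F_{mn}=\langle m|F|n\rangle$, define
\[
\|F\|_{\sigma,s}=\sum_ke^{s|k|}\sup_{|\operatorname{Im}J|<\sigma}|f_k(J)|,\qquad
\schur F_s=\sup_n\sum_me^{s|m-n|}\max(|F_{mn}|,|F_{nm}|).
\]
By Schur's test,
\begin{equation}\label{schurtest}
\|e^\phi Fe^{-\phi}\|\le\schur F_s\quad\text{if }|\phi(m)-\phi(n)|\le s|m-n|\text{ for all }m,n.
\end{equation}
If $F$ is Hermitian or anti-Hermitian, the normalizations of the $e_n$ cancel in $|F_{mn}|^2=|F_{mn}F_{nm}|=|f_{m-n}(J_n)f_{n-m}(J_m)|$. For such $F$ we therefore have
\begin{equation}\label{schur}
\schur F_s\le\|F\|_{\sigma,s}.
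\end{equation}

Let $h(x)=\exp(1-\cosh x)$. This function is even, and on $|\operatorname{Im}x|\le1$ both $h(x)$ and $[1-h(x)]/x$ are bounded. The filter $\Gamma_\sigma$ multiplies $f_k$ by $h(\Delta_k/\sigma)$ for $k\ne0$ and leaves $f_0$ unchanged. It preserves hermiticity. Since $|\operatorname{Im}\Delta_k|\le|\operatorname{Im}J|$, it is bounded in the norm $\|\cdot\|_{\sigma,s}$.

\begin{lemma}\label{lie}
Let $F$ be Hermitian with $\|F\|_{\sigma,s}\le\delta\le c\sigma^2$, where $s\ge1$. There is an anti-Hermitian $X$ with $\|X\|_{\sigma,s}\le C\delta/(\hbar\sigma)$ such that
\[
e^XH_0e^{-X}=H_0-(F-\Gamma_\sigma F)+R,\qquad\|R\|_{\sigma/4,s-1}\le C\delta^2/\sigma^2.
\]
If $Y$ is Hermitian, $\sigma'\le\sigma$ and $\delta\le c\sigma\sigma'$, then
\[
\|e^XYe^{-X}-Y\|_{\sigma'/4,s-1}\le\frac{C\delta}{\sigma\sigma'}\|Y\|_{\sigma',s}.
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and $x_k=[1-h(\Delta_k/\sigma)]f_k/(\hbar|k|\Delta_k)$. By Eq.~\eqref{detune}, $X$ is anti-Hermitian and $[X,H_0]=-(F-\Gamma_\sigma F)$. Moreover $\sum_k|k|e^{s|k|}\sup|x_k|\le C\delta/(\hbar\sigma)$.

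The pair $k,l$ contributes
\[
[x_k(J+\hbar l)-x_k(J)]\,y_l(J)-x_k(J)\,[y_l(J+\hbar k)-y_l(J)]
\]
to the symbol of $[X,Y]$. The shifts are real, so they preserve every strip. Apply Cauchy's estimate to the two differences and use $|l|e^{-b|l|}\le1/b$. For $0<a<\tau\le\sigma/2$ and $0<b\le t\le s$ this gives
\[
\|[X,Y]\|_{\tau-a,t-b}\le\frac{C\delta}\sigma\Big(\frac1{\sigma b}+\frac1a\Big)\|Y\|_{\tau,t}.
\]
Use this $j$ times, starting from $\tau=\sigma'/2$ and $t=s$, with $a=\sigma'/(4j)$ and $b=1/j$. Since $j^j\le e^jj!$,
\[
\|\operatorname{ad}_X^jY\|_{\sigma'/4,s-1}\le j!\,(C\delta/\sigma\sigma')^j\|Y\|_{\sigma',s}.
\]
Summing the Lie series proves the second claim. For the first, $X$ and $[X,H_0]$ are bounded, so $e^X$ preserves the domain of $H_0$ and $R=\sum_{j\ge1}\operatorname{ad}_X^j[X,H_0]/(j+1)!$. The same estimate applies with $\sigma'=\sigma$.
\end{proof}

\subsection{Collapsing the resonance zones}

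Motion across a resonance zone cannot be averaged away. We need a weight that is constant during such motion and is nowhere steeper than the distance.

\begin{lemma}\label{collapse}
Let $\mathcal K$ be a finite set of nonzero vectors. For every $a>0$ there is a map $\pi:\mathbb R^d\to\mathbb R^d$ with
\[
|\pi(x)-\pi(y)|\le|x-y|,\qquad|\pi(x)-x|\le C_{\mathcal K}\,a,
\]
which for each $k\in\mathcal K$ is invariant along $k$ within the slab $\Sigma_k=\{x:|\langle k,x\rangle|<a|k|\}$.
\end{lemma}

\begin{proof}
Let $L$ run over the subspaces spanned by subsets of $\mathcal K$, including $\{0\}$, and let $x_L$ be the orthogonal projection of $x$. By finiteness there is $C_0\ge1$ such that $|x_{L+\mathbb Rk}|\le C_0(|x_L|+|\langle k,x\rangle|/|k|)$ for all $L$ and all $k\in\mathcal K$. Put $a_j=(3C_0)^ja$ and define the convex function
\[
\Psi(x)=\max_L\big(|x-x_L|^2+a_{\dim L}^2\big)=|x|^2+\max_L\big(a_{\dim L}^2-|x_L|^2\big).
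\]
Let $x\in\Sigma_k$, and let $L$ be a maximizer, of dimension $j$. Comparison with $\{0\}$ gives $|x_L|\le a_j$. If $k\notin L$, then $|x_{L+\mathbb Rk}|\le2C_0a_j$, so that
\[
a_{j+1}^2-|x_{L+\mathbb Rk}|^2\ge5C_0^2a_j^2>a_j^2.
\]
This contradicts maximality. Every maximizer therefore contains $k$, and $\Psi$ is invariant along $k$ within $\Sigma_k$.

The set $\mathcal B=\{\Psi\le2a_d^2\}$ is closed and convex. It contains $0$ and lies in the ball of radius $\sqrt2a_d$. Let $P$ be the nearest point projection onto $\mathcal B$, and put $\pi(x)=x-P(x)$. This map is nonexpansive, as for every closed convex set, and $|\pi(x)-x|\le\sqrt2a_d$.

The set $\mathcal B\cap\Sigma_k$ is a cylinder with axis $k$. For $x\in\Sigma_k$, its nearest point $y$ has the same $k$-component as $x$, and $x-y$ is unchanged when $x$ moves along $k$. Since $\Sigma_k$ is open, $y$ is a local minimizer of the distance on the convex set $\mathcal B$. Hence $y=P(x)$.
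\end{proof}

\section{Results and discussions}

\subsection{Parameter regime and main results}

Fix $\gamma>0$ and $0<\theta<\min(\gamma/2,1)$, and let
\[
\epsilon\in[\hbar^\gamma,2\hbar^\gamma],\qquad\rho_{\min}=\hbar^{-\theta}\max(\sqrt\epsilon,\hbar),\qquad\lambda=\ln(1/\hbar).
\]
Thus $\rho_{\min}$ exceeds the resonance width and the grid spacing by an arbitrarily small power of $1/\hbar$. For $\gamma=2$ a resonance zone is a few states wide. For $\gamma<2$ its width in states diverges as $\hbar\to0$.

The escape probability of a ZOS and the tail of a normalized eigenstate $\psi$ are
\[
P_n(\rho,t)=\sum_{|J_m-J_n|>\rho}|\langle m|e^{-iHt/\hbar}|n\rangle|^2,\qquad
T_\psi(\rho)=\sum_{|J_m-J_\psi|>\rho}|\psi(m)|^2.
\]
The center $J_\psi$ is the action of a site where $|\psi|$ is largest. The infinite time average of $P_n$ is denoted by $\overline P_n(\rho)$.

Fix $0<\zeta<1$ and $p>0$. For all sufficiently small $\hbar$ there is a set of parameters $(\omega,\epsilon)\in O\times[\hbar^\gamma,2\hbar^\gamma]$, of relative measure at least $1-\hbar^p$, on which the following two theorems hold.

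\begin{theorem}[Energy flow]\label{flow}
Suppose that each $k_r$ is a vertex of the convex hull of $\pm k_1,\dots,\pm k_M$, as is the case for linearly independent resonances. For every $n$ and every $\rho\ge\rho_{\min}$ such that the ball $B(J_n,\rho)$ lies in $\mathcal D$,
\[
e^{-2(1+\zeta)\rho S(J_n,\rho)/\hbar}\le\overline P_n(\rho)\le\sup_{t\in\mathbb R}P_n(\rho,t)\le e^{-2(1-\zeta)\rho S(J_n,\rho)/\hbar}.
\]
The vertex condition is needed only for the first inequality.
\end{theorem}

\begin{theorem}[Eigenstates]\label{eig}
Let $\psi$ be any normalized eigenstate with energy at most $E_*$, and let $\rho\ge\rho_{\min}$.

(a) If $\rho\le\dist(J_\psi,\partial_+Q)$, then $T_\psi(\rho)\le\exp[-2(1-\zeta)\rho S(J_\psi,\rho)/\hbar]$.

(b) If $B(J_\psi,\rho)\subset\mathcal D$, then $T_\psi(\rho)\ge\exp[-2(1+\zeta)\rho\ln(\rho/\epsilon)/(\kappa\hbar)]$.
\end{theorem}

For fixed $\rho$ we have $S=\kappa^{-1}\ln(1/\epsilon)+O(1)$, so the two bounds meet. Every eigenstate with $B(J_\psi,\rho)\subset\mathcal D$, wherever it lies on the web, then obeys
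\begin{equation}\label{universal}
T_\psi(\rho)=\epsilon^{(2\rho/\kappa\hbar)(1+o(1))}.
\end{equation}

The proofs also use the smaller radius $\rho_0=\hbar^{\theta/2}\rho_{\min}$. For $\rho_0\le\rho\le C$,
\begin{equation}\label{Srange}
\theta\lambda/\kappa\le S\le C\lambda,\qquad\rho/\hbar\ge\hbar^{-\theta/2}.
\end{equation}
Also, $S$ changes by $O(1)$ if $J$ moves by $O(\rho)$ or $\rho$ changes by a bounded factor. Such changes, and prefactors of the form $\hbar^{-C}C^{\rho/\hbar}$, can be absorbed by starting with a smaller $\zeta$. We do this without further comment.

\subsection{How fast does the Green function decay on the web?}

The central estimate requires no exclusion of parameters.

\begin{proposition}\label{green}
Fix $K,\zeta>0$ and let $\hbar$ be small. Suppose that $m,n\in\Lambda$, $\rho_0\le\rho\le\dist(J_n,\partial_+Q)$, $|J_m-J_n|\ge\rho$ and $|\operatorname{Im}z|\ge\hbar^K$. Then
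\[
|\langle n|(H-z)^{-1}|m\rangle|\le\mathcal E(n,\rho):=\exp[-(1-\zeta)\rho S(J_n,\rho)/\hbar].
\]
\end{proposition}

\begin{proof}
Write $D_r=D_r(J_n)$ and $S=S(J_n,\rho)$, and fix a small $\eta>0$. A quantity is \emph{negligible} if it is at most $\exp(-e^{c\hbar^{-\eta}})$. This is far smaller than $\mathcal E(n,\rho)$.

\emph{Step 1: an analytic local model.} Call $r$ \emph{far} if $D_r>\rho\hbar^{-\eta}$, and \emph{near} otherwise. For far $r$ put $\sigma_r=\hbar^\eta D_r>\rho$. Put also $\mu=\rho\hbar^{2\eta}$. All these widths are at most $\sigma_*=C\hbar^\eta$.

With $R_0=2+\max_Q|J|$, define the cutoff
\[
\chi(J)=1-\exp(-e^v),\qquad v=\frac{R_0^2-J\cdot\mathsf AJ}{4R_0\sigma_*}.
\]
Consider it on the strip of width $\sigma_*$. If $|\operatorname{Re}J|\le2R_0$, then $|\operatorname{Im}v|\le1$, and so $|\chi|\le2$. If $|\operatorname{Re}J|>2R_0$, then $|\chi|\le C|e^v|\le Ce^{-|\operatorname{Re}J|^2}$. On a real neighborhood of $Q$, the difference $1-\chi$ is negligible. Consequently
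\[
V_r=\epsilon\beta_r\,\chi(\hat J)(B_r+B_r^\dagger)\chi(\hat J)\qquad\text{satisfies}\qquad\|V_r\|_{\sigma_*,s}\le C\epsilon e^{s\kappa_r}.
\]
On the full Fock space define
\[
\tilde H=H_0+\sum_{\text{near}}V_r+\sum_{\text{far}}U_r,\qquad U_r=V_r-\Gamma_{\sigma_r}V_r.
\]
Every site with $|J_{m'}-J_n|<\rho$ belongs to $\Lambda$. At such a site $|\Delta_{\pm k_r}|/\sigma_r\ge\hbar^{-\eta}/2$ for all far $r$. Hence $\tilde H_{m'm''}-H_{m'm''}$ is negligible for every $m''\in\Lambda$.

Choose the weight $s_0=S-7\eta\lambda/\min_r\kappa_r$. By Eq.~\eqref{S}, $\epsilon e^{s_0\kappa_r}\le\rho(\rho+D_r)\hbar^{7\eta}$ for every $r$. Therefore
\begin{equation}\label{sizes}
\|V_r\|_{\mu,s_0}\le C\rho^2\hbar^{6\eta}\quad\text{(near)},\qquad
\|V_r\|_{\sigma_r,s_0}+\|U_r\|_{\sigma_r,s_0}\le C\rho\sigma_r\hbar^{6\eta}\quad\text{(far)}.
\end{equation}

\emph{Step 2: removing the far resonances.} We remove the $U_r$ one at a time, in order of decreasing $\sigma_r$. After $j$ removals the Hamiltonian is the sum of $H_0$, the remaining $U_r$ unchanged, and a term $F$ with
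\[
\|F\|_{4^{-j}\mu,\,s_0-j}\le C\rho^2\hbar^{6\eta}.
\]
For $j=0$, $F$ is the sum of the near terms.

For the next removal, apply Lemma~\ref{lie} to $V_r$ with $\sigma=\sigma_r$, so that $\delta/\sigma\le C\rho\hbar^{6\eta}$. The conjugation cancels $U_r$ and leaves a remainder $R$ of size $C\rho^2\hbar^{12\eta}$. Each $U_{r'}$ still present, including $U_r$, has $\sigma_{r'}\le\sigma_r$. It changes by at most
\[
C\,\frac{\rho\hbar^{6\eta}}{\sigma_{r'}}\,\rho\sigma_{r'}\hbar^{6\eta}=C\rho^2\hbar^{12\eta}.
\]
The term $F$ changes by a relative amount $C\rho\hbar^{6\eta}/\mu=C\hbar^{4\eta}$. Adding all these corrections to $F$ completes the induction. We arrive at $H_0+F_0$ with $\|F_0\|_{\mu_0,s_0-M}\le C\mu^2\hbar^{2\eta}$, where $\mu_0=4^{-M}\mu$.

\emph{Step 3: averaging to high order.} Put $\mu_j=4^{-j}\mu_0$ and $Z_0=0$. Given $H_0+Z_j+F_j$, apply Lemma~\ref{lie} to $F_j$ with $\sigma=\mu_j$. The result is $H_0+Z_{j+1}+F_{j+1}$, with $Z_{j+1}=Z_j+\Gamma_{\mu_j}F_j$. In the norm with indices $(\mu_j,s_0-M-j)$, induction gives
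\[
\|Z_j\|\le C_j\mu^2\hbar^{2\eta},\qquad\|F_j\|\le C_j\mu^2\hbar^{2\eta(j+1)}.
\]
Stop after a number of steps, depending only on $K$ and $\eta$, for which $\|F_j\|\le\hbar^{K+1}$. Write $Z$ for the final $Z_j$.

Let $W$ be the product of all the unitaries used, and put $s=s_0-2\eta\lambda$. For small $\hbar$, the final weight $s_0-M-j$ exceeds $s+\eta\lambda$. By Lemma~\ref{lie} and Eq.~\eqref{schur}, every generator satisfies $\schur X_s\le C\rho\hbar^{\eta-1}$.

Let $K_0=(K+2)/\eta$. Let $Z'$ consist of the diagonal of $Z$ and of those matrix elements whose step $k$ satisfies $|k|\le K_0$ and $|\Delta_k|\le\rho\hbar^\eta$. This selection is symmetric, so $Z'$ is Hermitian. The elements with $|k|>K_0$ contribute at most $C\hbar^{\eta K_0}$ to $\schur{Z-Z'}_s$, because of the spare weight $\eta\lambda$. The other discarded elements carry factors $h(\Delta_k/\mu_j)$ with $|\Delta_k|/\mu_j\ge\hbar^{-\eta}$, and are negligible. Thus
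\begin{equation}\label{nf}
W\tilde HW^{-1}=H_0+Z'+F',\qquad\schur{F'}_s\le2\hbar^{K+1}.
\end{equation}

\emph{Step 4: the weighted resolvent.} Apply Lemma~\ref{collapse} to the integer vectors with $0<|k|\le K_0$, taking $a=2\rho\hbar^\eta$. For $\eta<\theta/2$ we have $a\gg\hbar K_0$. Both endpoints of a step of $Z'$, measured from $J^c$, then lie in the corresponding slab. The bounded weight
\[
\phi(m')=\frac s\hbar\min\big\{|\pi(J_{m'}-J^c)-\pi(J_n-J^c)|,\ \rho\big\}
\]
therefore commutes with the self-adjoint operator $H_0+Z'$. It satisfies the condition in Eq.~\eqref{schurtest} and vanishes at $n$. Whenever $|J_{m'}-J_n|\ge\rho$, it is at least $s\rho(1-C\hbar^\eta)/\hbar$.

By Eqs.~\eqref{schurtest} and \eqref{nf} and a Neumann series,
\[
\|e^\phi(H_0+Z'+F'-z)^{-1}e^{-\phi}\|\le2\hbar^{-K}.
\]
For each generator, $\|e^\phi e^{\pm X}e^{-\phi}\|\le\exp\schur X_s$. The same bounds hold for $\bar z$. Hence $\tilde G=(\tilde H-z)^{-1}$ satisfies
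\begin{equation}\label{Gtilde}
|\tilde G_{nm'}|\le2\hbar^{-K}\exp\big[C\rho\hbar^{\eta-1}-s\rho(1-C\hbar^\eta)/\hbar\big]\qquad\text{if }|J_{m'}-J_n|\ge\rho.
\end{equation}

To return to $H$, let $u=(H-z)^{-1}|m\rangle$, extended by zero outside $\Lambda$. Then $(\tilde H-z)u=|m\rangle+f$, where $f=\tilde Hu-Hu$. The vector $f$ is supported on at most $CN$ sites and is bounded by $C\hbar^{-K}$. By Step 1 it is negligible at sites closer than $\rho$ to $J_n$. In the identity
\[
u(n)=\tilde G_{nm}+\sum_{m'}\tilde G_{nm'}f(m')
\]
use $\|\tilde G\|\le\hbar^{-K}$ for those sites, and Eq.~\eqref{Gtilde} for all others. Since $s=S-(2+7/\min_r\kappa_r)\eta\lambda$, Eq.~\eqref{Srange} gives the claim once $\eta$, and then $\hbar$, are small enough.
\end{proof}

\subsection{Nature of the eigenstates: a core and a tunneling tail}

We now pass from complex energies to exact eigenstates. Take $K=5d+p+4$ and $g=\hbar^{K-2}$. Divide the spectrum of $H$ into \emph{clusters} by cutting at every gap larger than $g$. A cluster spans an interval $[E_1,E_2]$ of length at most $Ng$. Let $\Pi$ be its spectral projector.

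\emph{Decay of the projectors.} With $y=\hbar^K$, consider the entire function
\[
f(z)=\frac1{\sqrt\pi\,y}\int_{E_1-g/2}^{E_2+g/2}e^{-(z-x)^2/y^2}\,dx.
\]
It satisfies $\|f(H)-\Pi\|\le\exp(-\hbar^{-4}/4)$. The integral of $|f|$ along each of the lines $\operatorname{Im}z=\pm y$ is at most $e(N+1)g<1$. Cauchy's formula along these lines and Proposition~\ref{green} give
\begin{equation}\label{Pi}
|\Pi_{nm}|\le\mathcal E(n,\rho)\qquad\text{if }\rho_0\le\rho\le\min\{|J_m-J_n|,\ \dist(J_n,\partial_+Q)\}.
\end{equation}

\emph{Heavy sites.} Call $n$ \emph{heavy} for the cluster if $\Pi_{nn}\ge1/(2N)$. The center of any eigenstate of the cluster is heavy. Let $\Theta$ project onto the sites that are not heavy. Then $\|\Theta\Pi\|^2\le\operatorname{tr}\Theta\Pi\Theta\le1/2$, so at most half the squared norm of $\Pi|m\rangle$ lies on those sites. Therefore
\begin{equation}\label{heavy}
\|\Pi|m\rangle\|^2\le2\sum_{n\text{ heavy}}|\Pi_{nm}|^2\qquad\text{for every }m.
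\end{equation}

At a heavy site, $H_0(J_n)$ is within $e_0$ of every energy of the cluster. Otherwise, iterating the eigenvalue equation a fixed number $j$ of times would give $|\psi(n)|\le(C\epsilon)^j$ for each eigenstate of the cluster. For large $j$ this contradicts heaviness.

Call a cluster \emph{bound} if it has a heavy site with $H_0\le E_*+e_0$. All its heavy sites then have $H_0\le E_*+3e_0$. By Eq.~\eqref{faces}, they are at distance at least $c$ from $\partial_+Q$. Every eigenstate with energy at most $E_*$ belongs to a bound cluster.

\begin{lemma}\label{core}
For each $\epsilon$, outside a set of $\omega$ of measure $C\hbar^{p+1}$, any two heavy sites of the same bound cluster are within distance $3\rho_0$ of each other.
\end{lemma}

\begin{proof}
Let $H^{(n)}$ be the restriction of $H$ to the sites closer than $\rho_0$ to $J_n$. Suppose that $n$ is heavy for a bound cluster. The vector $\Pi|n\rangle$ has norm at least $(2N)^{-1/2}$. By Eq.~\eqref{Pi}, its part outside that ball is smaller than every power of $\hbar$. Its restriction to the ball is thus an approximate eigenvector, and $H^{(n)}$ has an eigenvalue within $2Ng$ of $E_1$.

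It suffices to exclude those $\omega$ for which some $H^{(n)}$ and $H^{(n')}$, with $|J_n-J_{n'}|\ge3\rho_0$, have eigenvalues within $4Ng$ of each other. Let $\hat u$ be the unit vector along $J_n-J_{n'}$. The shift $\omega\to\omega+\tau\mathsf A\hat u$ adds $\tau\langle\hat u,\hat J\rangle$ to $H$. The values of $\langle\hat u,J\rangle$ on the first ball exceed those on the second by at least $\rho_0$.

By the min-max principle, the difference between any ordered eigenvalue of $H^{(n)}$ and any ordered eigenvalue of $H^{(n')}$ increases with $\tau$ at rate at least $\rho_0$. Each such pair therefore excludes measure at most $CNg/\rho_0$. There are at most $N^4$ pairs, and $N^5g/\rho_0\le C\hbar^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eig}]
(a) All heavy sites of the cluster of $\psi$ lie within $3\rho_0=o(\rho)$ of $J_\psi$. For $|J_m-J_\psi|>\rho$, Eqs.~\eqref{Pi} and \eqref{heavy} give
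\[
|\psi(m)|^2\le\|\Pi|m\rangle\|^2\le2N\max_{n\text{ heavy}}\mathcal E(n,\rho-3\rho_0)^2.
\]
Summing over $m$ proves the bound.

(b) We use a cone argument of the kind familiar from discrete unique continuation~\cite{LZ}. At the center, $|\psi|\ge N^{-1/2}$, and the eigenvalue equation gives $|E-H_0(J_\psi)|\le C\epsilon$, where $E$ is the energy of $\psi$. Hence $|E-H_0|\le C\rho$ within distance $2\rho$ of $J_\psi$. Near $\mathcal D$, the matrix elements of $V$ for the steps $\pm k_r$ have modulus between $c$ and $C$.

Let $k$ be a primary vector of maximal length $\kappa$. For a site $n$ in the ball, the eigenvalue equation at $n+k$ yields
\[
c\epsilon|\psi(n)|\le C\rho|\psi(n+k)|+C\epsilon\sum_{k'\ne-k}|\psi(n+k+k')|,
\]
where $k'$ runs over the vectors $\pm k_r$. At least one of two moves is therefore available:
\begin{enumerate}
\item A move to $n+k$, with $|\psi(n+k)|\ge(c\epsilon/\rho)|\psi(n)|$. It increases $\langle k,J\rangle/\kappa$ by $\hbar\kappa$.
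\item A move to some $n+k+k'$, with $|\psi(n+k+k')|\ge c|\psi(n)|$. It increases $\langle k,J\rangle/\kappa$ by at least $c\hbar$, since $|k'|\le\kappa$ and $k'\ne-k$.
\end{enumerate}
Starting from the center, we leave the ball after at most $\rho/(\hbar\kappa)+1$ moves of the first kind and $C\rho/\hbar$ of the second. Thus
\[
T_\psi(\rho)\ge N^{-1}C^{-\rho/\hbar}(c\epsilon/\rho)^{2\rho/(\hbar\kappa)+2}.
\]
Since $\ln(\rho/\epsilon)\ge c\lambda$, this proves (b).
\end{proof}

\subsection{Quantum and classical IVR dynamics}

\subsubsection{Upper bound for all times}

Let $|J_m-J_n|>\rho$. At every time,
\[
|\langle m|e^{-iHt/\hbar}|n\rangle|\le\sum_{\text{clusters}}\|\Pi|m\rangle\|\,\|\Pi|n\rangle\|.
\]
Fix a cluster, and let $\rho_1$ be the distance from $J_n$ to its nearest heavy site. If $\rho_1\ge\rho$, Eqs.~\eqref{Pi} and \eqref{heavy} give $\|\Pi|n\rangle\|\le\sqrt{2N}\,\mathcal E(n,\rho)$, which suffices.

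If $\rho_1<\rho$, the cluster has a heavy site in $\mathcal D$ and is bound. By Lemma~\ref{core}, all its heavy sites are at distance at least $\rho_2=\rho-\rho_1-3\rho_0$ from $J_m$ and from $\partial_+Q$. The same two equations give
\begin{align*}
\|\Pi|n\rangle\|&\le\sqrt{2N}\,\mathcal E(n,\rho_1)&&\text{if }\rho_1\ge\zeta\rho,\\
\|\Pi|m\rangle\|&\le\sqrt{2N}\max_{n'\text{ heavy}}\mathcal E(n',\rho_2)&&\text{if }\rho_2\ge\zeta\rho.
\end{align*}
When a condition fails we bound that factor by one. Each rate that appears equals $S(J_n,\rho)+O(1)$, and the radii used add up to at least $(1-2\zeta)\rho-3\rho_0$. Summing over clusters and over $m$ proves the upper bound in Theorem~\ref{flow}.

\subsubsection{Lower bound}

Let $r$ attain the minimum in Eq.~\eqref{S}. Put
\[
L=\lfloor\rho/(\hbar\kappa_r)\rfloor+1,\qquad m=n+Lk_r,\qquad\rho_L=\hbar L\kappa_r,\qquad y=\rho_L[\rho_L+D_r(J_n)].
\]
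The straight path from $n$ to $m$ has the required size. We must show that the other paths do not cancel it. Set $z=H_0(J_n)+iy$ and consider, for complex coupling $w$,
\[
G(w)=\langle m|(H_0+wV-z)^{-1}|n\rangle.
\]
Since $\|V\|\le C$ on $\Lambda$, this function is analytic and bounded by $2/y$ on a disc $|w|\le w_0=cy$.

By the vertex condition, some linear functional equals $1$ on $k_r$ and is smaller on all other steps. Every path from $n$ to $m$ thus has at least $L$ steps, and only the straight path has exactly $L$. Along it, $|H_0-z|\le\sqrt2y$ by Eq.~\eqref{detune}, and the matrix elements of $V$ have modulus at least $c$. Hence $G(w)=w^L\xi(w)$ with
\[
|\xi(0)|\ge y^{-1}(c/y)^L,\qquad\max_{|w|\le w_0}|\xi(w)|\le C_1^L|\xi(0)|.
\]

We now use a standard minimum modulus argument~\cite{Levin}. Put $w_1=(\hbar^\gamma w_0)^{1/2}$. Both $w_0/w_1$ and $w_1/\hbar^\gamma$ are at least $c\hbar^{-\theta}$. By Jensen's formula, $\xi$ has at most $CL/\lambda$ zeros $w^{(j)}$ in $|w|<w_1$. Write $\xi=\mathfrak b\,\xi_1$, where $\mathfrak b$ is the Blaschke product of these zeros for that disc.

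The function $\ln(C_1^L|\xi(0)|/|\xi_1|)$ is harmonic and nonnegative in the disc, and is at most $L\ln C_1$ at the origin. Since $\epsilon\le w_1/2$, Harnack's inequality gives $|\xi_1(\epsilon)|\ge C_1^{-2L}|\xi(0)|$.

Let $p'=\gamma+d+p+3$. If $|\epsilon-w^{(j)}|\ge\hbar^{p'}$ for every zero, then $|\mathfrak b(\epsilon)|\ge(c\hbar^{p'})^{CL/\lambda}\ge C^{-L}$. For fixed $\omega$ there are $O(\hbar^{-d-1})$ relevant triples $(n,r,L)$, each with $O(\hbar^{-1})$ zeros. The excluded values of $\epsilon$ therefore have relative measure $O(\hbar^{p+1})$. For all other values,
\begin{equation}\label{lower}
y|G(\epsilon)|\ge(c\epsilon/y)^L.
\end{equation}

Let $\Pi^E$ be the eigenprojectors of $H$. Then $y|G(\epsilon)|\le\sum_E|\Pi^E_{mn}|$, and so
\[
\overline P_n(\rho)\ge\sum_E|\Pi^E_{mn}|^2\ge N^{-1}(c\epsilon/y)^{2L}.
\]
Since $L\ln(y/\epsilon)=(1+o(1))\rho S/\hbar$, this proves the lower bound. By Fubini's theorem, this exclusion and that of Lemma~\ref{core} together remove relative measure less than $\hbar^p$. The proof of Theorem~\ref{flow} is complete.

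\subsubsection{Is the escape due to tunneling?}

Writing the resolvent as a Laplace transform of the propagator gives
\[
y|G(\epsilon)|\le\sup_{0\le t\le t_*}|\langle m|e^{-iHt/\hbar}|n\rangle|+e^{-yt_*/\hbar}.
\]
For $t_*=C\lambda/\rho$ with $C$ large, the last term is less than half the right side of Eq.~\eqref{lower}. The escape probability thus reaches its final exponent by the time $t_*$.

Classically, $|\dot J|\le C\epsilon$ in $\mathcal D$. By the same time, every trajectory starting on the torus $J=J_n$ has moved at most
\[
C\epsilon\lambda/\rho\le C\lambda\hbar^{2\theta}\rho=o(\rho).
\]
The tail is therefore formed while it is classically inaccessible. By the upper bound, no later process changes its exponent.

\subsection{The junctions of the Martens model}

Reference~\cite{KK} uses $\omega=(1.1,1.7,0.9)$ and $\mathsf A=\operatorname{diag}(0.0125,0.02,0.0085)$. The three resonance vectors are independent, and their squared lengths are
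\[
\kappa_1^2=0.07,\qquad\kappa_2^2=0.1925,\qquad\kappa_3^2=0.054.
\]
Take a small box $O$ around this $\omega$, and put $\rho=\hbar^\nu$ with $0<\nu<\min(\gamma/2,1)$. A resonance within distance $O(\rho)$ costs $(\gamma-2\nu)\lambda$ per step. A resonance at distance of order one costs $(\gamma-\nu)\lambda$. Equation~\eqref{S} then gives the following limits.

\begin{enumerate}
\item \emph{Away from the primary resonances.} Here $S/\lambda\to(\gamma-\nu)/\kappa_2$. This includes junctions formed only by induced resonances, such as junction C of Ref.~\cite{KK}. They leave no trace in the exponent.
\item \emph{On the single resonance $r$.} Here $S/\lambda\to\min\{(\gamma-2\nu)/\kappa_r,\ (\gamma-\nu)/\kappa_2\}$.
\item \emph{At junction A, where resonances 1 and 3 cross.} The rate is that of resonance 1 alone. For $\nu>\gamma(\kappa_2-\kappa_1)/(2\kappa_2-\kappa_1)\approx0.28\gamma$ it is set by resonance 1. At larger distances it is set by the nonresonant $3{:}2$ coupling, and the two bounds of Theorem~\ref{eig} then coincide.
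\item \emph{At junction B, where resonances 2 and 3 cross.} Here $S/\lambda\to(\gamma-2\nu)/\kappa_2$, as on resonance 2 alone.
\end{enumerate}

On the shell $H_0=40$, solving the resonance conditions places junction A near $(23.7,4.7,11.4)$ and junction B near $(8.3,10.3,18.0)$. Their distance is about $1.99$, while both are farther than $7$ from the outer faces. By Theorem~\ref{eig}(a), an eigenstate centered at one junction has weight at most $\epsilon^{9/\hbar}$ in a small neighborhood of the other. In our regime, states shared between the two junctions can occur only for exceptional parameters.

\section{Concluding remarks}

We have replaced the numerical observation that junction eigenstates delocalize by tunneling with an explicit law. Each bound eigenstate has a single core, of radius $\max(\sqrt\epsilon,\hbar)$ up to an arbitrarily small power of $\hbar$. Beyond the core, the escape from a ZOS is governed by Eq.~\eqref{S} for all times, and the interior eigenstates obey Eq.~\eqref{universal}. This answers the question of Ref.~\cite{KK} about chaos-assisted tunneling, for escape from a junction in the near-integrable regime. At leading exponential order, a straight path along one primary resonance vector already gives the full answer.

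The results have limits. They are asymptotic in $\hbar$ and give no error bars at $\hbar=1$. They do not cover the Chirikov regime at fixed coupling. They determine the total weight beyond a given distance, but not its prefactor or its distribution over directions. Chaos may well affect both, as it may affect the mixing inside the core. Finally, at distances $\rho\ll1$ near a primary resonance, the two bounds of Theorem~\ref{eig} can differ. There we have proved that $S$ is exact for the dynamics of every interior ZOS, but not that each individual eigenstate attains it.

\begin{thebibliography}{99}
\bibitem{DH} M. J. Davis and E. J. Heller, J. Chem. Phys. \textbf{75}, 246 (1981).
\bibitem{BSU} O. Brodier, P. Schlagheck, and D. Ullmo, Phys. Rev. Lett. \textbf{87}, 064101 (2001).
\bibitem{TU} S. Tomsovic and D. Ullmo, Phys. Rev. E \textbf{50}, 145 (1994).
\bibitem{KK} S. Karmakar and S. Keshavamurthy, J. Phys. Chem. A \textbf{122}, 8636 (2018); arXiv:1810.05479.
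\bibitem{Martens} C. C. Martens, J. Stat. Phys. \textbf{68}, 207 (1992).
\bibitem{KK2} S. Karmakar and S. Keshavamurthy, \emph{Intramolecular vibrational energy redistribution and the quantum ergodicity transition: a phase space perspective}, arXiv:2004.12866.
\bibitem{KK3} S. Karmakar and S. Keshavamurthy, \emph{Arnold web and dynamical tunneling in a four-site Bose-Hubbard model}, arXiv:2106.10215.
\bibitem{FFKB} M. Firmbach, F. Fritzsch, R. Ketzmerick, and A. B\"acker, \emph{Resonance-assisted tunneling in 4D normal-form Hamiltonians}, arXiv:1901.02692.
\bibitem{LW} D. M. Leitner and P. G. Wolynes, Phys. Rev. Lett. \textbf{79}, 55 (1997).
\bibitem{DIM} V. Ya. Demikhovskii, F. M. Izrailev, and A. I. Malyshev, \emph{Quantum Arnol'd diffusion in a simple nonlinear system}, arXiv:quant-ph/0205062.
\bibitem{SBK} J. R. Schmidt, A. B\"acker, and R. Ketzmerick, \emph{Classical drift in the Arnold web induces quantum delocalization transition}, arXiv:2307.06717.
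\bibitem{Shudo} A. Shudo, \emph{Chaos and quantum tunneling}, arXiv:2604.12926.
\bibitem{Nakamura} S. Nakamura, J. Math. Sci. Univ. Tokyo \textbf{5}, 693 (1998).
\bibitem{Wang} W.-M. Wang, \emph{Eigenfunction localization for the 2D periodic Schr\"odinger operator}, arXiv:1009.0994.
\bibitem{Gomes} S. Gomes, \emph{KAM Hamiltonians are not quantum ergodic}, arXiv:1811.07718.
\bibitem{BL} D. Bambusi and B. Langella, \emph{Growth of Sobolev norms in quasi-integrable quantum systems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{58}, 997 (2025).
\bibitem{Poschel} J. P\"oschel, Math. Z. \textbf{213}, 187 (1993).
\bibitem{HW} M. B. Hastings and X.-G. Wen, Phys. Rev. B \textbf{72}, 045141 (2005).
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{LZ} L. Li and L. Zhang, Duke Math. J. \textbf{171}, 327 (2022).
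\bibitem{Levin} B. Ya. Levin, \emph{Lectures on Entire Functions} (American Mathematical Society, Providence, 1996).
\end{thebibliography}

\end{document}
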